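\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bw}{\mathbf w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{THE SIZE OF FIBRES OF CHARACTERS FOR YANGIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
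We count the irreducible Harish-Chandra modules over the restricted Yangian
$\Y_p(\gl_n)$ which extend a given character of the Gelfand--Tsetlin
subalgebra. For $n=2$ we find their number for every character, decide when it
is $1$, and show that its maximum is $\lambda^{p-o(p)}$ with
$2.557<\lambda\le\sqrt8$. For large $n$ the logarithm of the maximum is
asymptotic to a constant multiple of $pn^2$. Over the integral characters it is
asymptotic to $\pi(2/3)^{3/2}p^{1/2}n^{3/2}$. The case $p=1$ concerns
Gelfand--Tsetlin modules over $\gl_n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$. The \emph{Yangian of level $p$}, denoted
$\Y_p(\gl_n)$, is generated by the coefficients of the polynomials
$T_{ij}(u)=\delta_{ij}u^p+\sum_{r=1}^p t_{ij}^{(r)}u^{p-r}$, $1\le i,j\le n$,
subject to
\[
(u-v)[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
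\]
In particular, $\Y_1(\gl_n)=\mathrm U(\gl_n)$. Let $A_k(u)$ be the quantum
determinant of the lower right $k\times k$ corner of $(T_{ij}(u))$. For $n=2$,
\[
A_1(u)=T_{22}(u),\qquad A_2(u)=T_{11}(u)T_{22}(u-1)-T_{21}(u)T_{12}(u-1).
\]
The coefficients of the $A_k(u)$ generate a polynomial algebra $\Gamma$, the
\emph{Gelfand--Tsetlin subalgebra}. A maximal ideal, or character, $\bm$ of
$\Gamma$ is given by a \emph{tableau} $(\ell_{kj})$, where
\[
A_k(u)\equiv\prod_{j=1}^{kp}(u+\ell_{kj})\pmod{\bm}.
\]
It is \emph{integral} if all $\ell_{kj}\in\Z$. The row $k=n$ is the central
character. For a module $M$, let $M(\bm)$ be the space of vectors killed by a
power of $\bm$. The \emph{fibre} of $\bm$ is the set of isomorphism classes of
irreducible modules with $M(\bm)\ne0$. These are Harish-Chandra modules in the
sense of \cite{DFO}. We write $\varphi(\bm)$ for the size of the fibre and
$\Phi(n,p)$ for the maximum of $\varphi(\bm)$.

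Futorny, Molev and Ovsienko \cite{FMO1} proved that $1\le\varphi(\bm)<\infty$
for $n=2$, and they singled out the question of when $\varphi(\bm)=1$. In
\cite{FMO2} they extended finiteness to all $n$ and conjectured that
\begin{equation}\label{old}
\varphi(\bm)\le p!\,(2p)!\cdots((n-1)p)!.
\end{equation}
This bound is proved in \cite{FMO2} for $n=2$, in \cite{FO} for $p=1$, and in
\cite{Web} in general. The same number bounds $\dim M(\bm)$, and for $\gl_n$ it
is sharp in that role \cite{FGRZ}. Kamnitzer, Tingley, Webster, Weekes and
Yacobi \cite{KTWWY} and Webster \cite{Web} classified the irreducible modules
through a dual canonical basis. Silverthorne and Webster \cite{SW} gave an
algorithm for their characters and ran it for $\gl_3$ and $\gl_4$. To our
knowledge, \eqref{old} is the best general bound on $\varphi(\bm)$ in the
literature, and the order of growth of $\Phi(n,p)$ has not been found.

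We begin with $n=2$. Theorem~\ref{thm:count} identifies every fibre with an
explicit set of arc diagrams. It combines Webster's theorem with the known
Kazhdan--Lusztig theory of Grassmannians, and the diagrams are of the kind used
by Frenkel and Khovanov \cite{FK}. From it we derive a necessary and sufficient
condition for $\varphi(\bm)=1$ (Theorem~\ref{thm:unique}), which is a relative
of Lusztig's tightness conditions for monomials \cite{Lus}. We also replace the
bound $p!$ by one of the right type (Theorem~\ref{thm:two}):
\[
\Phi(2,p)\le\lambda^p,\qquad \Phi(2,p)=\lambda^{p-o(p)},\qquad
2.557<\lambda\le\sqrt8.
\]

We then let $n\to\infty$. The logarithm of \eqref{old} is asymptotic to
$\frac12pn^2\log n$. Theorem~\ref{thm:general} shows that in fact
\[
\log\Phi(n,p)\sim\tfrac12\kappa\,pn^2,\qquad \tfrac13\log2\le\kappa\le\log2,
\]
where $\kappa$ does not depend on $p$. For integral characters, the case most
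often studied, the growth is slower and we obtain the exact constant
(Theorem~\ref{thm:integral}):
\[
\log\max_{\bm\ \mathrm{integral}}\varphi(\bm)\sim
\pi\,(2/3)^{3/2}\,p^{1/2}\,n^{3/2}\qquad(p\text{ fixed}).
\]
The upper bounds in these two theorems follow quickly from \cite{Web} and from
estimates of the Kostant partition function. The growth $n^{3/2}$ of its
logarithm is due to Balashov, Bulavenko and Molybog \cite{BBM}. The main work
is the lower bound in the integral case. There we construct a single weight
which occurs, on the logarithmic scale, in as many irreducible modules as the
partition function allows. We have not found the exact values of $\lambda$ and
$\kappa$.

\section{Preliminaries}

\subsection{Fibres and direct images}

Let $\bi=i_1\cdots i_d$ be a word whose letters are integers, and put
$|\bi|=d$. Let $v_k$ be the number of letters $k$. Choose
$V=\bigoplus V_k$ with $\dim V_k=v_k$ and set
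$E=\bigoplus_k\Hom(V_k,V_{k+1})$. Let $X_\bi$ be the variety of pairs $(x,F)$,
where $x\in E$ and $F$ is an $x$-stable complete graded flag in $V$ with
$F_s/F_{s-1}$ of degree $i_s$. It is smooth, and the projection
$\rho\colon X_\bi\to E$ is projective. So $\rho_*\C$ is a direct sum of shifted
simple perverse sheaves, which we call its \emph{constituents}. Let $N(\bi)$ be
the number of non-isomorphic constituents.

If the letters lie in $\{1,\dots,n\}$, fix a complete flag in $V_n$. Let
$X^\circ_\bi\subset X_\bi$ consist of the pairs for which $F$ induces this
flag. Define $\rho^\circ\colon X_\bi^\circ\to E$ and $N^\circ(\bi)$
accordingly.

Given $\bm$ and a class $z\in\C/\Z$, list the entries $\ell_{kj}\in z$ in
increasing order, with equal entries in increasing order of $k$. Replace each
$\ell_{kj}$ by the letter $k$ and call the resulting word $\bi_z$. The rule for
ties reflects the Gelfand--Tsetlin formulas \cite{FMO2}, which degenerate when
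an entry of row $k$ passes from $\ell_{k+1,j}$ to $\ell_{k+1,j}+1$. Let
$s(\bm)$ be the order of the stabilizer of the first $n-1$ rows in
$S_p\times\dots\times S_{(n-1)p}$.

\begin{prop}[Webster]\label{prop:web}
The fibre of $\bm$ is in bijection with the families $(P_z)$, where $P_z$ is a
constituent of $\rho^\circ_*\C$ for the word $\bi_z$. Thus
\[
\varphi(\bm)=\prod_z N^\circ(\bi_z).
\]
For the module $M$ attached to $(P_z)$, the number $s(\bm)\dim M(\bm)$ is the
product of the multiplicities of the $P_z$.
\end{prop}

Indeed, by \cite[Theorem 5.1]{Web} and the discussion after it, the central
quotients of $\Y_p(\gl_n)$ are quantized Coulomb branches. By
\cite[Theorem B]{Web}, the spaces $M(\bm)$ are the simple modules over the
convolution algebra of $\prod_zX^\circ_{\bi_z}$, with partial flags where
entries of a row coincide. These simple modules are the multiplicity spaces of
the constituents \cite[Theorem 8.6.12]{CG}. Passing to complete flags
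multiplies every multiplicity by $s(\bm)$. Reversing the arrows or the words
does not change these numbers, by Fourier transform and duality.

\subsection{Multisegments}

A \emph{multisegment} is a finite formal sum of intervals $[a,b]\subset\Z$,
called segments. Its \emph{content} $(v_k)$ records the number of its segments
containing each $k$. We say that $[a,b]$ \emph{precedes} $[a',b']$ if
$a<a'\le b+1\le b'$.

Multisegments $\fa$ label the simple modules $Z(\fa)$ with integral weights
over the affine Hecke algebras of type $A$ with generic parameter \cite{Zel}.
These modules form a basis of a commutative ring $\cR$ under induction. Their
characters are sums of words. On characters the product is the shuffle product,
restriction is deconcatenation, and $Z([a,b])$ is the word $a\,(a+1)\cdots b$.
By the geometric construction of simple modules (\cite[Chapter 8]{CG}; see also
\cite{VV}),
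\begin{equation}\label{hecke}
N(\bi)=\#\{\fa : \bi\text{ occurs in the character of }Z(\fa)\}.
\end{equation}

Let $e_j$ delete the last letter of a word if this letter is $j$, and kill the
word otherwise. It is a derivation of $\cR$, and $e_jZ(\fa)$ is a sum of simple
modules. Write $\fa\to_j\fb$ if $Z(\fb)$ is one of them. In that case, if $\bi$
occurs in $Z(\fb)$ then $\bi j$ occurs in $Z(\fa)$. To \emph{shorten} $[a,j]$
is to replace it by $[a,j-1]$. Empty segments are dropped. Put
$\zeta(\fa)=\prod_{\Delta\in\fa}Z(\Delta)$. We use the following facts.

\begin{itemize}
\item[(Z1)] $\zeta(\fa)-Z(\fa)$ is a sum of modules $Z(\fb)$, where $\fb$
arises from $\fa$ by one or more of the following moves: if $[a,b]$ precedes
$[a',b']$, replace them by $[a,b']$ and $[a',b]$ \cite[Theorem 7.1]{Zel}.

\item[(Z2)] If no segment of $\fa$ precedes a segment of $\fb$, then
$Z(\fa+\fb)$ occurs in $Z(\fa)Z(\fb)$, and $Z(\fa)\otimes Z(\fb)$ occurs in the
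restriction of $Z(\fa+\fb)$. This is \cite[Theorem 6.1]{Zel} together with
Frobenius reciprocity.

\item[(Z3)] Let $\mu_j$ be the number of segments of $\fa$ ending at $j$, and
let $0\le t\le\mu_j-\mu_{j-1}$. Then there is a chain
$\fa=\fa_0\to_j\dots\to_j\fa_t$ in which each step shortens one segment ending
at $j$. Also, there is an injective map $f_j$ on multisegments with
$f_j\fa\to_j\fa$ for all $\fa$. Both statements are contained in the
description of the crystal operators \cite{Jan,Min}; see
\cite[Theorem 5.11]{LM}.
\end{itemize}

\section{Fibres for $\Y_p(\gl_2)$}

In this section $n=2$. As in \cite{FMO1}, the rows of the tableau are denoted
by $(\beta_1,\dots,\beta_p)$ and $(\gamma_1,\dots,\gamma_{2p})$.

\subsection{Admissible sets}

Put
\[
a_l=\#\{j:\beta_l-\gamma_j\in\Z_{>0}\}.
\]
The \emph{marked points} of a class $z\in\C/\Z$ are the numbers $a_l+\frac12$
with $\beta_l\in z$, counted with multiplicity. Suppose that there are $q$ of
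them.

Given a $q$-element set $S\subset\Z$, place \op\ at the elements of $S$ and
\cl\ at all other integers. Matching the brackets gives $q$ non-crossing
\emph{arcs} $(i,j)$ with $i\in S$. The \emph{size} $(j-i+1)/2$ of an arc is the
number of arcs nested in it, itself included. The arc \emph{covers} a point $x$
if $i<x<j$. Let $\mu_S$ be the number of bijections from the arcs to the $q$
marked points such that each arc covers its image.

Call $S$ \emph{admissible} if every arc covers at least as many marked points
as its size. Any two arcs are nested or disjoint, so Hall's marriage theorem
shows that $S$ is admissible if and only if $\mu_S>0$.

\begin{thm}\label{thm:count}
The fibre of $\bm$ is in bijection with the families $(S_z)$, where $S_z$ is an
admissible set for the class $z$. The corresponding module satisfies
$\dim M(\bm)=s(\bm)^{-1}\prod_z\mu_{S_z}$.
\end{thm}

\begin{proof}
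By Proposition~\ref{prop:web} we may treat one class. Let it contain $m$ of the
$\gamma_j$, and number its $a_l$ so that $a_1\le\dots\le a_q$. Then $X^\circ$
consists of a map $x\colon\C^q\to\C^m$ and a complete flag $F$ in $\C^q$ with
$xF_l\subset\C^{a_l}$ for all $l$.

Let $U$ have a basis indexed by the integers in $(-2q,m+2q]$, and let $U_a$ be
spanned by the basis vectors of index at most $a$. Replace $\C^m$ by $U$ and
$\C^a$ by $U_a$. This multiplies $X^\circ$ and $E$ by $\Hom(\C^q,U_0)$ and then
embeds the base linearly in a larger space. So the multiplicities do not
change, and now the support of every constituent contains an injective map. The
injective maps form a principal $\GL_q$-bundle over $\Gr(q,U)$. Hence it is
enough to decompose the direct image under
\[
\{F_1\subset\dots\subset F_q\subset U:\ \dim F_l=l,\ F_l\subset U_{a_l}\}
\longrightarrow\Gr(q,U).
\]

The constituents are sheaves $\IC(C_S)$, where $C_S$ is the Schubert cell of
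the coordinate subspace indexed by $S$. Let $\chi_S$ be the stalkwise Euler
characteristic of $\IC(C_S)$, normalized to be $1$ on $C_S$. The fibre over a
point of $C_T$ is empty or a tower of projective bundles. Counting torus fixed
points shows that its Euler characteristic is the permanent
\[
\sigma_T=\per\big([t\le a_l]\big)_{t\in T,\ 1\le l\le q},
\]
where $[\,\cdot\,]$ is $1$ for a true statement and $0$ otherwise. The fibres
have no odd cohomology, so all copies of $\IC(C_S)$ contribute with a plus
sign. Thus $\sum_T\sigma_T1_{C_T}=\sum_S\mu'_S\chi_S$, where $\mu'_S$ is the
multiplicity of $\IC(C_S)$.

The composition factors of the standard perverse sheaves on a Grassmannian are
known (\cite{LS}; see \cite{Bra,BS} for the description by arcs). They give
$1_{C_T}=\sum_S\epsilon(S,T)\chi_S$. Here $\epsilon(S,T)=(-1)^k$ if $T$ arises
from $S$ by replacing the left ends of $k$ of its arcs by their right ends, and
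$\epsilon(S,T)=0$ otherwise. The permanent is linear in each row, so
\[
\mu'_S=\sum_T\epsilon(S,T)\sigma_T=\per\big([i\le a_l]-[j\le a_l]\big)=\mu_S,
\]
where the rows are indexed by the arcs $(i,j)$ of $S$. Right ends $j>m+2q$
contribute nothing here. Finally, every admissible set lies in $(-2q,m]$,
because its arcs have size at most $q$ and cover marked points.
\end{proof}

\subsection{Uniqueness of the extension}

\begin{lem}\label{lem:insert}
Adding a marked point $x$ does not decrease the number of admissible sets.
\end{lem}

\begin{proof}
Let $S$ be admissible. Let $s<x<s'$ be the nearest integers to $x$ which are
not ends of arcs. The arcs of $S\cup\{s\}$ are those of $S$ together with
$(s,s')$, and the new arc can be assigned to $x$. It is the outermost arc
covering $x$, so $S$ can be recovered from $S\cup\{s\}$.
\end{proof}

\begin{thm}\label{thm:unique}
We have $\varphi(\bm)=1$ if and only if the following holds in every class: any
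two neighbouring distinct marked points $x<x'$, of multiplicities $d$ and $d'$,
satisfy $x'-x\ge d+d'$.
\end{thm}

\begin{proof}
Suppose that $g=x'-x<d+d'$. By Lemma~\ref{lem:insert} we may discard marked
points and assume that only $x$ and $x'$ remain, with $d,d'\ge1$ and
$d+d'=g+1$. Let $s$ be $d-1$ or $d$. Let $S$ consist of the $s+1$ integers just
left of $x$ and the $g-s$ integers just left of $x'$. Then $s$ arcs cover only
$x$, a further $g-s$ arcs cover only $x'$, and one arc covers both. So both
sets are admissible, and $\varphi(\bm)\ge2$.

Conversely, assume the inequalities. At least one admissible set $S$ exists, by
Lemma~\ref{lem:insert}. Fix a bijection counted by $\mu_S$. Suppose that some
arc covers two distinct points, and take an innermost such arc $A$. Let $x<x'$
be neighbouring points under $A$. Each integer between them is an end of an arc
strictly inside $A$. These arcs are distinct, and each covers only $x$ or only
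$x'$. There are at least $d+d'$ of them, so they use up all copies of $x$ and
$x'$. This holds for every neighbouring pair under $A$, so no point is left for
$A$, a contradiction. Hence a point of multiplicity $d$ is covered by exactly
$d$ arcs, which cover nothing else. Their left ends must be the $d$ integers
just left of the point. This determines $S$.
\end{proof}

\subsection{The largest fibres}

Let $x_1\le\dots\le x_q$ be the marked points of a class. The $l$th \emph{gap}
consists of the $g_l=x_{l+1}-x_l$ integers between $x_l$ and $x_{l+1}$. Every
arc of an admissible set covers a marked point. So the brackets in each gap
have the form
\begin{equation}\label{form}
\cl\cdots\cl\,\op\cdots\op\,,
\end{equation}
where either part may be empty. For the same reason $S$ has no elements right
of $x_q$, and its elements left of $x_1$ form an interval adjacent to $x_1$.
Since $|S|=q$, the set $S$ is determined by the filling of the gaps.

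\begin{lem}\label{lem:upper2}
$\Phi(2,p)\le8^{p/2}$.
\end{lem}

\begin{proof}
Consider consecutive gaps of lengths $g,g'\ge1$. A single marked point
separates them, so \op\op\ at the end of the first cannot be followed by
\cl\cl\ at the start of the second. Hence they have at most
\[
(g+1)(g'+1)-(g-1)(g'-1)=2(g+g')
\]
joint fillings. If one of the gaps is empty, there are at most $g+g'+1$. In all
cases the number is at most
\[
\max\{1,\,2(g+g')\}\le(8/e)\,e^{(g+g')/4}.
\]
Group the $q-1$ gaps into $\lfloor q/2\rfloor$ consecutive pairs, adding an
empty gap if necessary. If the class contains $m$ of the $\gamma_j$, then
$\sum g_l\le m$. So it has at most $(8/e)^{q/2}e^{m/4}$ admissible sets. Now
multiply over the classes, using $\sum q=p$ and $\sum m=2p$.
\end{proof}

\begin{lem}\label{lem:lower2}
Let $\theta=22+12\sqrt3$ and $\ve>0$. There is $c>0$ such that
$\Phi(2,4k+2\lceil\ve k\rceil)\ge c\,\theta^k$ for all large $k$.
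\end{lem}

\begin{proof}
Take $4k+1$ gaps of lengths $3,1,2,1,\ 3,1,2,1,\dots,3$, separated by $4k$
simple marked points. At each end put a marked point of multiplicity
$u=\lceil\ve k\rceil$. Then $q=4k+2u$, and the gaps contain $7k+3\le2q$
integers. So this configuration comes from a character for $\Y_q(\gl_2)$.

Call a filling of the gaps \emph{good} if it has the form \eqref{form} in each
gap and every arc with both ends in the gaps covers at least as many marked
points as its size. Number the integers in the gaps by $1,2,\dots$, and let
$h(i)$ be $4-i$ plus twice the number of simple marked points left of $i$. The
values of $h$ are
\[
3,2,1\mid2\mid3,2\mid3\mid4,3,2\mid\cdots,\qquad h(i+7)=h(i)+1.
\]
An arc $(i,j)$ covers too few points exactly when $h(j)<h(i)$. Up to
translation by multiples of $7$, the only such pairs in different gaps are
$(1,4)$, $(7,10)$, $(1,6)$, $(5,10)$ and $(1,10)$. The first two cannot be
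arcs, by \eqref{form}. The positions $4,\dots,7$ have $12$ fillings, and the
other three arcs occur as follows.
\begin{itemize}
\item $(1,6)$: positions $1$--$3$ are \op\op\op\ and positions $4$--$6$ are
\cl\cl\cl. This accounts for $2$ fillings.
\item $(5,10)$: positions $5$--$7$ are \op\op\op\ and positions $8$--$10$ are
\cl\cl\cl. This accounts for $2$ fillings.
\item $(1,10)$: positions $1$--$3$ are \op\op\op, positions $8$--$10$ are
\cl\cl\cl, and positions $4$--$7$ hold two brackets of each kind. This accounts
for $4$ fillings.
\end{itemize}
These cases exclude one another. Index a gap of length $3$ by its number
$0,\dots,3$ of closing brackets. The good fillings are then counted by the sum
of the entries of $T^k$, where
\[
T=\begin{pmatrix}10&10&10&4\\12&12&12&10\\12&12&12&10\\12&12&12&10\end{pmatrix}.
\]
On vectors $(y,y',y',y')$ this matrix acts by
$\left(\begin{smallmatrix}10&24\\12&34\end{smallmatrix}\right)$. So its Perron
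eigenvalue is $\theta$, and there are at least $2c\,\theta^k$ good fillings for
some $c>0$.

The uniform measure on good fillings is within constant factors of the law of
the stationary Markov chain attached to $T$. By the ergodic theorem, with
probability tending to $1$, the running excess of opening over closing brackets
stays within $o(k)$ of a fixed linear function. Reflection preserves the set of
good fillings and changes the sign of the total excess, so this function is
zero. Hence, for large $k$, at least half of the good fillings have at most $u$
unmatched brackets of each kind.

Complete such a filling to a $q$-element set by an interval of opening brackets
just left of the first gap. By Hall's theorem the arcs inside the gaps can be
assigned to distinct simple points. The arcs with exactly one end in the gaps
can be assigned to copies of the two outer points. All other arcs cover every
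marked point and take those which remain. So the set is admissible.
\end{proof}

\begin{thm}\label{thm:two}
The limit $\lambda=\lim_{p\to\infty}\Phi(2,p)^{1/p}$ exists, and
$\Phi(2,p)\le\lambda^p$ for all $p$. Moreover,
\[
2.557<(22+12\sqrt3)^{1/4}\le\lambda\le\sqrt8<2.829 .
\]
\end{thm}

\begin{proof}
Shifting one of two tableaux by a generic number places their entries in
different classes. So $\Phi(2,p+p')\ge\Phi(2,p)\Phi(2,p')$, and Fekete's lemma
gives the first two claims. Lemma~\ref{lem:upper2} gives $\lambda\le\sqrt8$.
Lemma~\ref{lem:lower2} gives $\lambda^{4+2\ve}\ge\theta$ for every $\ve>0$.
\end{proof}

\section{Fibres for $\Y_p(\gl_n)$}

We now turn to arbitrary $n$. Let $K(v)$ be the number of multisegments of
content $v=(v_1,\dots,v_n)$. This is the Kostant partition function.

\begin{lem}\label{lem:orbits}
If $\bi$ has content $v$, then $N^\circ(\bi)\le n^{v_n}N(\bi)$ and
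$N(\bi)\le K(v)$.
\end{lem}

\begin{proof}
The second inequality follows from \eqref{hecke}. Let $G=\prod\GL(V_k)$ and let
$G^\circ$ be the stabilizer of the fixed flag in $V_n$. Write $x\in E$ as a sum
of interval representations. This shows that the stabilizer of $x$ in $G$ maps
onto the parabolic subgroup of $\GL(V_n)$ which preserves the images of
$V_1,\dots,V_{n-1}$. That parabolic has at most $n$ blocks, so $Gx$ splits into
at most $n^{v_n}$ orbits of $G^\circ$. Stabilizers in $G$ and $G^\circ$ are
unit groups of finite-dimensional algebras, so they are connected. Hence every
constituent is $\IC(O)$ for an orbit $O$.

It remains to show that $\IC(GO)$ occurs in $\rho_*\C$ whenever $\IC(O)$ occurs
in $\rho^\circ_*\C$. We have $X_\bi=G\times^{G^\circ}X_\bi^\circ$. So, up to
shift, $\rho_*\C$ contains as a summand the direct image of
$\IC(G\times^{G^\circ}O)$ under the proper map $G\times^{G^\circ}E\to E$. This
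summand is supported on the closure of $GO$. By equivariance, its stalk at a
point of $GO$ is the intersection cohomology of a non-empty projective variety,
which is not zero. Therefore it contains $\IC(GO)$.
\end{proof}

\begin{lem}\label{lem:kostant}
We have $K(v)\le2^{v_1+\dots+v_{n-1}}$ and
$\log K(v)\le\pi\sqrt{2/3}\,\sum_k\sqrt{v_k}$.
\end{lem}

\begin{proof}
For each $k<n$, list the $v_k$ segments containing $k$ in order of their left
ends, and record which of them contain $k+1$. These records determine the
multisegment. This proves the first bound.

For the second we may assume that all $v_k>0$. The function
$f(y)=-\log(1-e^{-y})$ is convex and decreasing, and
$\int_0^\infty f=\pi^2/6$. For any $t_k>0$ the generating function of $K$ gives
\[
\log K(v)\le\sum_kt_kv_k+\sum_{a\le b}f(t_a+\dots+t_b).
\]
If $[a,b]$ has $r$ elements, then
$f(t_a+\dots+t_b)\le r^{-1}\sum_{k=a}^bf(rt_k)$. Each $k$ lies in at most $r$
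such segments. So the last sum is at most
$\sum_k\sum_{r\ge1}f(rt_k)\le\sum_k\pi^2/(6t_k)$. Take $t_k=\pi/\sqrt{6v_k}$.
\end{proof}

Let $\kappa$ be the supremum of $|\bi|^{-1}\log N(\bi)$ over all non-empty
words.

\begin{thm}\label{thm:general}
For all $n$ and $p$ we have $\Phi(n,p)\le n^{np}\,2^{pn(n-1)/2}$. Moreover,
$\frac13\log2\le\kappa\le\log2$, and uniformly in $p$,
\[
\log\Phi(n,p)=(\kappa+o(1))\,\frac{pn^2}{2}\qquad(n\to\infty).
\]
\end{thm}

\begin{proof}
The first bound and $\kappa\le\log2$ follow from Proposition~\ref{prop:web} and
Lemmas~\ref{lem:orbits} and~\ref{lem:kostant}. The two simple modules of
content $(2,1)$ have characters $2\cdot112+121$ and $121+2\cdot211$. So
$N(121)=2$ and $\kappa\ge\frac13\log2$. Lemma~\ref{lem:orbits} also gives
\[
\log\varphi(\bm)\le np\log n+\kappa\,pn(n+1)/2.
\]

For the lower bound, fix a word $\bi$ of length $d$ with letters in $[1,h]$.
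For $0\le k<n-h$, take $\lfloor pk/d\rfloor$ copies of $\bi$ with $k$ added to
every letter. Altogether these words use a letter $l<n$ at most $pl$ times, and
they do not use $n$. Realize each copy in its own class, and put each remaining
entry of the tableau in a class by itself. There are $(1+o(1))pn^2/(2d)$
copies, and each contributes the factor $N(\bi)$ to $\varphi(\bm)$. Now take
the supremum over $\bi$.
\end{proof}

\section{Integral characters}

In this section we show that, on the logarithmic scale, the second bound of
Lemma~\ref{lem:kostant} is attained by a single word. We first supplement the
crystal rule (Z3) by a second way of removing a letter. We then combine the two
rules to find one word in many modules.

\subsection{A word common to many modules}

The following lemma is a multisegment version of a special case of Kleshchev's
branching rule for normal nodes \cite{Kle}. We include a proof.

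\begin{lem}\label{lem:top}
Let $a$ be the smallest left end in $\fa$. If $\fb$ arises from $\fa$ by
shortening a segment $[a,j]$, then $\fa\to_j\fb$.
\end{lem}

\begin{proof}
We work with multisegments $\mathfrak c$ whose left ends are at least $a$.
Write $\mathfrak c=\mathfrak c^++\mathfrak c^-$, where $\mathfrak c^+$ consists
of the segments starting at $a$. Let $\tau(\mathfrak c)$ be the total length of
$\mathfrak c^+$. A move in (Z1) either preserves $\mathfrak c^+$ or increases
$\tau$. So the $Z(\mathfrak c)$ with $\tau(\mathfrak c)>t$ and the
$\zeta(\mathfrak c)$ with $\tau(\mathfrak c)>t$ have the same span $\cR_{>t}$.
Also $\zeta(\mathfrak c^+)=Z(\mathfrak c^+)$. We claim that
\begin{equation}\label{lead}
Z(\mathfrak c)\equiv\zeta(\mathfrak c^+)Z(\mathfrak c^-)
\pmod{\cR_{>\tau(\mathfrak c)}}.
\end{equation}

By (Z1) we have $Z(\mathfrak c)\equiv\zeta(\mathfrak c^+)y$ for some $y$ not
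involving the letter $a$. Let $r$ be the component of restriction whose second
factor has the content of $\mathfrak c^+$. In the restriction of a product
$\zeta(\mathfrak d)$, each segment is cut into an initial and a final part. If
$\mathfrak d$ has the content of $\mathfrak c$, then in the component $r$ every
letter $a$ goes to the second factor, and hence so does all of $\mathfrak d^+$.
Thus $r\zeta(\mathfrak d)=0$ when $\tau(\mathfrak d)>\tau(\mathfrak c)$, and
$rZ(\mathfrak c)=y\otimes Z(\mathfrak c^+)$. By (Z2), comparing coefficients of
simple modules,
\[
Z(\mathfrak c^-)\otimes Z(\mathfrak c^+)\le rZ(\mathfrak c)\le
r\big(Z(\mathfrak c^-)Z(\mathfrak c^+)\big)
=Z(\mathfrak c^-)\otimes Z(\mathfrak c^+).
\]
So $y=Z(\mathfrak c^-)$, which proves \eqref{lead}.

The derivation $e_j$ maps $\cR_{>t}$ into $\cR_{>t-1}$. Let $d\ge1$ be the
multiplicity of $[a,j]$ in $\fa$. Applying \eqref{lead} to $\fa$ and to $\fb$,
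we get
\[
e_jZ(\fa)\equiv d\,\zeta(\fb^+)Z(\fa^-)\equiv d\,Z(\fb)
\pmod{\cR_{>\tau(\fb)}}. \qedhere
\]
\end{proof}

Fix integers $a,b$ and $H,W\ge1$ with $b\ge a+H$. We identify an $H\times W$
matrix $A$ of non-negative integers with the multisegment
$\sum A_{ij}[a+i,b+j]$. Shortening a segment moves one unit a column to the
left. Put $A_{i,\ge j}=\sum_{j'\ge j}A_{ij'}$. For such a matrix $C$, let
$\bw_i$ be the weakly increasing word with the same content as row $i$, and set
$\bw(C)=\bw_H\cdots\bw_2\bw_1$.

\begin{lem}\label{lem:sweep}
Put $\mu^i_j=\sum_{i'\ge i}C_{i'j}$ and suppose that
\begin{equation}\label{slope}
\mu^i_j-\mu^i_{j-1}\ge C_{ij}\qquad(i<H,\ j\ge2).
\end{equation}
Let $A$ have the same row and column sums as $C$, and suppose that
\begin{equation}\label{dom}
A_{i,\ge j}\le C_{i,\ge j}\qquad(i<H,\ j\ge1).
\end{equation}
Then $\bw(C)$ occurs in $Z(A)$.
\end{lem}

\begin{proof}
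We use induction on $H$. If $H=1$, then $A=C$ and Lemma~\ref{lem:top} applies
repeatedly. Let $H>1$, and put $t_j=C_{1,\ge j}$ and $t_{W+1}=0$. For
$j=W,\dots,2$ in turn we make $t_j$ steps $\to_{b+j}$. Each step will move a
unit from column $j$ to column $j-1$, and after these steps the first row will
vanish in column $j$.

When we reach column $j$, the columns $j$ and $j-1$ have sums $\mu^1_j+t_{j+1}$
and $\mu^1_{j-1}$. By \eqref{slope} the difference is at least $t_j$. So (Z3)
provides a chain of $t_j$ steps. By \eqref{dom} the current entry $(1,j)$ is at
most $t_j$. Along the chain, consider the number of remaining steps minus the
entry $(1,j)$. It starts non-negative, ends non-positive, and changes by $0$ or
$-1$ at each step. So it vanishes at some moment. At that moment we leave the
chain and use the remaining steps, through Lemma~\ref{lem:top}, to empty the
entry $(1,j)$.

At the end, the first row consists of $t_1$ copies of $[a+1,b+1]$. By
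Lemma~\ref{lem:top} we can remove these segments, deleting $t_1$ copies of each
of the letters $b+1,b,\dots,a+1$ in turn. Altogether we have deleted the word
$\bw_1$ from the right. The remaining matrix has column sums
$\mu^1_j+t_{j+1}-t_j=\mu^2_j$. Its rows have kept their sums and their units
have only moved left, so \eqref{dom} still holds. By induction,
$\bw_H\cdots\bw_2$ occurs in the corresponding module.
\end{proof}

Let $\Ent(c)=(1+c)\log(1+c)-c\log c$, with $\Ent(0)=0$.

\begin{lem}\label{lem:block}
Given $\ve>0$ and finitely many numbers $c>0$, there are $H$ and $W$ with the
following property. For each of these $c$ there is an $H\times W$ matrix $C$
with sum of entries at most $(c+\ve)HW$, such that $\bw(C)$ occurs in $Z(A)$
for at least $\exp\big((\Ent(c)-\ve)HW\big)$ matrices $A$ of size $H\times W$.
\end{lem}

\begin{proof}
We choose $w$ large, then $s$ large, and then $H$ large. Put $W=sw$ and divide
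the columns into $s$ consecutive groups of $w$. Let $m=\lfloor cw\rfloor$ and
$m_r=\min\{r-1,m\}$. For $i<H$ and $j$ in group $r$, set
\[
C_{ij}=\begin{cases}m_r,&j\equiv i\pmod w,\\0,&\text{otherwise,}\end{cases}
\qquad\qquad C_{Hj}=\lceil2H/w\rceil+3mj.
\]
Then $\mu^i_j$ differs from $C_{Hj}+(H-i)m_r/w$ by at most $m$. Since $m_r$ is
non-decreasing, $\mu^i_j-\mu^i_{j-1}\ge3m-2m\ge C_{ij}$. This is \eqref{slope}.
The sum of the entries of $C$, divided by $HW$, is at most $(m+2)/w+o(1)$ as
$H\to\infty$. This is below $c+\ve$ for large $w$.

For each $i<H$, choose row $i$ of $A$ to be any row with sum $m_{r+1}$ in group
$r$ for $r<s$, and zero in group $s$. Since $m_1=0$, its total equals that of
row $i$ of $C$. For $j$ in group $r$ we have
\[
A_{i,\ge j}\le m_{r+1}+\dots+m_s\le C_{i,\ge j}.
\]
This is \eqref{dom}.

Make these choices uniformly and independently. By symmetry within a group, the
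mean of $\sum_{i<H}A_{ij}$ is at most $(H-1)(m_r+1)/w$. On the other hand,
$\mu^1_j\ge(H-1)m_r/w+2H/w$. By the law of large numbers, for large $H$ at
least half of the choices satisfy $\sum_{i<H}A_{ij}\le\mu^1_j$ for all $j$.
Each such choice is completed by a unique non-negative last row to a matrix
with the row and column sums of $C$. So Lemma~\ref{lem:sweep} applies to at
least
\[
\frac12\binom{m+w-1}{m}^{(s-m)(H-1)}
\]
matrices. By Stirling's formula, $w^{-1}\log\binom{m+w-1}{m}\to\Ent(c)$ as
$w\to\infty$. This gives the required number.
\end{proof}

\subsection{The largest integral fibres}

We can now prove the main result of this section.

\begin{thm}\label{thm:integral}
Fix $p$. For each $n$ choose any integral central character of $\Y_p(\gl_n)$,
and let $\Phi_\Z(n,p)$ be the maximum of $\varphi(\bm)$ over the integral $\bm$
with this central character. Then, uniformly in these choices,
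\[
\log\Phi_\Z(n,p)=\Big(\pi\,(2/3)^{3/2}+o(1)\Big)\,p^{1/2}\,n^{3/2}
\qquad(n\to\infty).
\]
\end{thm}

\begin{proof}
An integral character has a single non-empty word, of content $v_k=pk$. By
Lemmas~\ref{lem:orbits} and~\ref{lem:kostant},
\[
\log\varphi(\bm)\le np\log n+\pi\sqrt{2p/3}\,\sum_{k\le n}\sqrt k .
\]
This is the upper bound.

For the lower bound, consider the function $c_0(y)=(e^{\pi y/\sqrt6}-1)^{-1}$,
familiar from the limit shape of partitions; a discrete form of it appears in
\cite{BBM}. It satisfies
\[
\int_0^\infty y\,c_0(y)\,dy=1,\qquad
\int_0^\infty\Ent(c_0(y))\,dy=\pi\sqrt{2/3}.
\]
Fix $0<\eta<1/2$. Approximating $c_0$ from below, we find a positive step
function $c$ on a compact interval $\Sigma\subset(0,\infty)$, and $\ve>0$, such
that
\begin{equation}\label{profile}
\int_\Sigma y\,(c(y)+\ve)\,dy<1,\qquad
\int_\Sigma\big(\Ent(c(y))-\ve\big)\,dy>\pi\sqrt{2/3}-\eta .
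\end{equation}
Take $H$ and $W$ from Lemma~\ref{lem:block} for the values of $c$. They do not
depend on $n$.

A \emph{block} is a pair $(a,b)\in H\Z\times W\Z$ such that
\[
\eta n\le a\le(1-\eta)n,\qquad y:=(b-a)/\sqrt{pa}\in\Sigma.
\]
For large $n$, every block has $b\ge a+H$ and $b+W<n$. Attach to the block the
word $\bw(C)$ which Lemma~\ref{lem:block} gives for the value $c(y)$. Order the
blocks by decreasing $a$, and for equal $a$ by decreasing $b$. Let $\bi$ be the
concatenation of their words in this order.

In each block choose one of the matrices $A$ counted in Lemma~\ref{lem:block},
and let $\fa$ be the sum of the resulting multisegments. A segment of an
earlier block has a larger left end or a larger right end than a segment of a
later block, so it cannot precede it. By (Z2), the word $\bi$ occurs in
$Z(\fa)$. Different blocks use different segments, so different choices give
different $\fa$. Hence \eqref{hecke} gives
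\[
\log N(\bi)\ge\sum_{(a,b)}\big(\Ent(c(y))-\ve\big)HW .
\]
This is a Riemann sum. By \eqref{profile}, for large $n$ it is at least
\begin{equation}\label{total}
\big(\pi\sqrt{2/3}-\eta\big)\int_{\eta n}^{(1-\eta)n}\sqrt{pa}\,da .
\end{equation}

Next we bound the number of letters $k$ in $\bi$. Only the blocks with
$a<k\le b+W$ contribute, each at most $(c(y)+\ve)HW$. If there are any, then
$k>\eta n$ and $a=k-O(\sqrt n)$ for all of them. The pairs $(a,b)$ with
$a<k\le b$ and $b-a=r$ form a set of length $r$. So, uniformly in $k$, the
number of letters $k$ is at most
\[
(1+o(1))\int_{\sqrt{pk}\,\Sigma}r\,\Big(c\big(r/\sqrt{pk}\big)+\ve\Big)\,dr
=(1+o(1))\,pk\int_\Sigma y\,(c(y)+\ve)\,dy<pk .
\]
The injective maps $f_j$ of (Z3) show that $N(\bi j)\ge N(\bi)$. We may
therefore append letters to $\bi$ until each $k<n$ occurs exactly $pk$ times.

Finally, fill the first $n-1$ rows of the tableau with distinct integers,
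ordered according to $\bi$ and smaller than all entries of the given row $n$.
The word of this character $\bm$ is $\bi$ followed by $np$ letters $n$. For
this word every point of $X^\circ$ has $x|_{V_{n-1}}=0$, so $X^\circ=X_\bi$.
Hence $\varphi(\bm)=N(\bi)$, and $\log\varphi(\bm)$ is at least \eqref{total}.
Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
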